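# Online Allocation and Pricing: The Computational Price of Beating Square-Root Regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much computation it takes to improve on the classical $\sqrt T$ optimality gap in online allocation with customer choice. We work in the regime of the constant-regret literature: the primitives are fixed, the horizon $T$ and the inventories grow, and constants may depend arbitrarily on the primitives.

We construct a single instance on which approximating the optimal revenue within $T^{1/2-\varepsilon}$ is EXP-hard for every $\varepsilon>0$. On this instance, no policy with polylogarithmic memory has gap $O(T^{1/2-\varepsilon})$ unless PSPACE $=$ EXP. This covers LP re-solving heuristics.

For unrestricted policies, we show that this gap is attainable in time $T^{1+O(\varepsilon s)}$ on every instance of size $s$. It requires time $T^{\Omega(\varepsilon s)}$ in the worst case, unless linear space can be simulated in subexponential time. Under that hypothesis, constant regret is as expensive as exact dynamic programming, up to a constant factor in the exponent.

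## 1. Introduction

An online allocation problem with $d$ resources and horizon $T$ can be solved exactly by a dynamic program with about $T^{d+1}$ states. It can also be solved approximately by one linear program, at an additive loss of order $\sqrt T$. A long line of research has sought the accuracy of the first method at the cost of the second.

In several important models this search has succeeded. Policies that re-solve a small LP lose only a constant, independent of the horizon and the inventories. Vera, Banerjee and Gurvich (2021) put these results in a common framework. Their meta-theorem proposes that an online allocation problem can be equipped with a suitable benchmark, and with a tractable policy whose regret against it is constant. The most general pricing model they consider allows an arbitrary finite model of customer choice.

We ask whether a policy of this kind always exists. Known lower bounds do not answer the question. A lower bound against one benchmark leaves room for a better benchmark, and a counterexample to one heuristic leaves room for a better heuristic. Standard hardness reductions encode a hard problem in the primitives, and a constant that depends on the primitives absorbs them.

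We show that the answer is negative, and we quantify the obstruction.

**Summary.** *With fixed primitives, a gap of order $\sqrt T$ is cheap. Improving it to $T^{1/2-\varepsilon}$ takes time $T^{\Theta(1+\varepsilon s)}$ in the worst case over instances of size $s$. On one fixed instance, no efficiently computable benchmark and no low-memory policy improves the exponent $1/2$ at all.*

The upper bound and the statement about benchmarks are unconditional. The lower bounds for policies rest on complexity assumptions stated below.

The reason is that a fixed allocation problem can act as a universal computer. The inventories hold the input, and the menus are the instructions. The controller earns an extra reward of order almost $\sqrt T$ by steering the random fluctuations of demand along an accepting computation.

## 2. Preliminaries and Overview

### 2.1. Problem Setting and Results

**Pricing with customer choice.** An *instance* consists of $d$ resources, finitely many products and finitely many menus, all with rational data. Product $j$ has a fare $f_j\ge0$ and consumes $A_j\in\{0,1\}^d$. A menu $\alpha$ is a set of products with purchase probabilities $p_j(\alpha)>0$ that sum to at most one.

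In each of $T$ periods, the controller posts a menu whose products are all in stock. The empty menu is always available. The customer then buys product $j$ with probability $p_j(\alpha)$, independently of the past. This is the model of Vera et al. (2021, Section 5.5), with a product listed once for each of its prices. The *size* $s$ of the instance is the total number of resources, products and menus.

**Benchmarks and policies.** The horizon $T$ and the inventories $B\in\{0,\dots,T\}^d$ form the *input*, written in binary. Let $V(T,B)$ be the expected revenue of the optimal online policy. A policy *has gap* $O(T^\gamma)$ if, for some constant $\Gamma$, it earns at least $V(T,B)-\Gamma T^\gamma$ in expectation on every input. Every offline benchmark dominates $V$, so a lower bound on the gap also bounds the regret against any such benchmark.

A policy is a randomized algorithm, and it may be tailored to the instance. Its *time* is the total over the horizon, including planning, and is therefore at least $T$. We call a policy *light* if it uses $(\log T)^{O(1)}$ bits of memory, with no limit on time. Re-solving an LP of fixed size is light. So is updating bid prices by gradient steps, and so is averaging polynomially many simulated hindsight LPs.

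**Theorem 1 (One Hard Instance).** *There is an instance $I^\star$ such that the following hold for every $\varepsilon\in(0,1/2]$.*

*(a) Computing $V(T,B)$ within an additive error $O(T^{1/2-\varepsilon})$ is EXP-hard. In particular, no deterministic algorithm does so in time $(\log T)^{O(1)}$.*

*(b) A light policy with gap $O(T^{1/2-\varepsilon})$ exists on $I^\star$ if and only if PSPACE $=$ EXP.*

For policies with unlimited memory we use the following assumption.

**Hypothesis LS.** For some $\eta>0$, some language in deterministic linear space has no bounded-error randomized algorithm that runs in time $O(2^{\eta\nu})$ on inputs of $\nu$ bits.

LS follows from the standard derandomization assumption that linear space requires circuits of exponential size (Klivans and van Melkebeek 2002).

**Theorem 2 (Time Lower Bound).**

*(a) Assume LS. There is $c>0$ such that, for every large $s$, some instance of size at most $s$ has the following property. For every $\varepsilon\in(0,1/2]$, no policy with gap $O(T^{1/2-\varepsilon})$ runs in time $O(T^{c\varepsilon s})$.*

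*(b) Assume the randomized Exponential Time Hypothesis, and fix $\varepsilon\in(0,1/2]$. No algorithm achieves gap $\exp(|I|^{O(1)})\,T^{1/2-\varepsilon}$ in time $\exp(|I|^{O(1)})\,T^{O(1)}$ on all instances $I$, where $|I|$ is the encoding length.*

The exponent in part (a) has the right order.

**Theorem 3 (Matching Policy).** *There is an absolute constant $C$ such that, for every instance of size $s$ and every $\varepsilon\in(0,1/2]$, some policy has gap $O(T^{1/2-\varepsilon})$ and runs in time $O(T^{1+C\varepsilon s})$.*

The hard instances use a very simple choice model. Every nonempty menu has one or two products, and the customer buys one of them uniformly at random. The hard inputs lie in the usual scaling regime, $B=T\bar b+O(\sqrt T)$ for a fixed vector $\bar b$. The lower bounds remain valid if the controller may refuse a sale after seeing the choice, or may post out-of-stock products and lose those sales.

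### 2.2. Overview of the Construction

The difficulty comes from menus that the fluid LP cannot distinguish but that carry different noise. We begin with a small example.

**Example 1 (Noise Matters).** There are two resources, $B=(n,n)$ and $T=2n$, with $n$ even. Menu $\alpha$ sells one unit of a uniformly random resource at fare 1. Menu $\alpha'$ surely sells one unit of each resource at total fare 2. Posting $\alpha'$ for $n$ periods gives $V=2n$.

Suppose only $\alpha$ has been posted so far, and the remaining stock is $(b_1,b_2)$. One optimal solution of the fluid LP posts $\alpha$ for $2\min\{b_1,b_2\}$ periods and idles for $|b_1-b_2|$ periods. During the first $n/2$ periods, $\alpha$ is the largest entry of this solution. The RABBI policy of Vera et al. (2021) plays the largest entry of an optimal solution, so it may post $\alpha$ in all these periods.

The difference $b_1-b_2$ is a martingale under every policy, and the lost revenue is at least its final absolute value. The gap is therefore $\Omega(\sqrt n)$. ∎

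Thus the customer-choice guarantee of Vera et al. (Theorem 6 of the arXiv version) does not hold as stated. The Correction LP lemma on which it relies replaces dual variables by upper bounds, in an objective whose coefficients can be negative. Better tie-breaking repairs Example 1. Theorems 1 and 2 show that, under their assumptions, no tractable repair works in general.

The lower bounds have three steps.

1. We embed in the allocation model any *coin game*. In such a game a player adaptively flips fair coins and pays a convex piecewise-linear function of the final tallies (Section 3.1).
2. A convex cost gives no reason to add noise voluntarily. We create a reason with compulsory flips. The player must place these flips somewhere, and the place it picks selects which of several cost functions applies. The effective cost is then a minimum of convex functions (Section 3.2).
3. We use this nonconvex cost to make a martingale follow the instructions of a counter machine. The path is never inspected. A Bellman inequality shows that the final cost alone makes cheating unprofitable (Section 4).

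### 2.3. Related Work

**Constant regret.** Fluid policies go back to Gallego and van Ryzin (1997); see Liu and van Ryzin (2008) for customer choice. Jasin and Kumar (2012) obtain bounded loss with customer choice under nondegeneracy. When consumption is known before the action is taken, that assumption is unnecessary (Arlotto and Gurvich 2019, Bumpensanti and Wang 2020, Vera and Banerjee 2021), and first-order updates suffice (Li and Zhang 2026). Wang and Wang (2022) obtain a constant gap for continuous pricing under regularity conditions. Our results show that this theory cannot extend to all finite models with random consumption.

**Lower bounds on regret.** Lower bounds against hindsight, such as those of Zhang (2026), measure the value of information and apply to the optimal policy as well. Closer to our work, Yan, Wang and Ying (2024) show that a class of LP-based policies has a square-root gap in degenerate restless bandits. Under a uniqueness assumption, they close that gap with a Gaussian stochastic program. Our lower bounds restrict only the computational resources of a policy.

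**Complexity of stochastic control.** Hardness is known for queueing networks (Papadimitriou and Tsitsiklis 1999), online Bayesian matching (Papadimitriou et al. 2021) and value iteration (Balaji et al. 2019). In these results the system grows with the problem being encoded. Chow and Tsitsiklis (1989) prove a curse of dimensionality in an oracle model. The idea of fixing the rules and placing the input in a numerical parameter appears in Gottesman and Irani (2009), for tilings.

**Tools.** Our martingale leaves a point along a segment that extends far behind it. This mechanism, and the use of separately convex certificates, come from the four-point examples of Aumann and Hart (1986) and Tartar (1993). We also use counter machines (Minsky 1967) and space-bounded interactive proofs (Fortnow and Lund 1993). The policy of Theorem 3 is in the spirit of piecewise-constant control (Krylov 1999).

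## 3. Coin Games

We write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. The symbol $\mathbf 1_u$ denotes a unit vector, and $[E]$ is the indicator of a statement $E$.

### 3.1. From Coin Games to Allocation Problems

**Definition 1 (Coin Game).** A coin game has $m$ fair coins, divided into two nonempty classes. It also has integer *rows* $\mathbf a_r\in[-8,8]^m$, divided into $G$ groups. Its input is an integer $n\ge1$ and integer offsets $\beta_r$ with $|\beta_r|\le n$.

The player flips coins adaptively, in any order, until it has made exactly $n$ flips in each class. Let $w_i$ be the number of heads minus the number of tails of coin $i$. The player pays
$$\operatorname{cost}(w)=\sum_{g=1}^G\max_{r\in g}\,(\mathbf a_r\cdot w+\beta_r).$$
We write $\operatorname{Val}(n,\beta)$ for the minimum expected cost.

**Proposition 1.** *For every coin game there are an integer $R$ and an instance whose size is linear in the number of coins and rows, such that*
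$$V(T,B)=Rn-\operatorname{Val}(n,\beta).$$
*Here $T=(2+32m+34G)n$, and $B$ is a linear function of $(n,\beta)$. The fares are integers of size at most $40G$.*

*Proof.* The resources are as follows.

- Each class has a *clock*, with stock $n$.
- Each coin $i$, sign $\sigma=\pm1$ and index $l\in\{1,\dots,16\}$ has a *private* resource $(i,\sigma,l)$, with stock $n$.
- Each row $r$ has a *row* resource, with stock $(16m+1)n-\beta_r$.

The products are as follows.

- The *side* $(i,\sigma)$ uses the clock of the class of $i$ and the 16 private resources $(i,\sigma,\cdot)$.
- The *filler* $(i,\sigma,l)$ uses the private resource $(i,\sigma,l)$ and every row resource $r$ with $l\le 8-\sigma a_{ri}$.
- The *group product* $g$ uses all row resources $r\in g$.
- One *blank* product uses no resource.

The two sides of a coin form a menu, and each sells with probability $1/2$. Every other product forms a menu by itself and sells surely. The fare of a product is $16G$, plus $8G$ if it uses a clock, plus $G$ for each private resource it uses, plus 1 if it is a group product. Define $R$ by $Rn=16GT+16Gn+32Gmn+17Gn$.

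**Upper bound on $V$.** Fix a policy. Let $N_{i\sigma}$ be the number of sales of side $(i,\sigma)$, and put $\tilde w_i=N_{i,+1}-N_{i,-1}$. Let $u_0$ count the periods without a sale, $u_1$ the unsold clock units, and $u_2$ the unsold private units. Since $\sum N_{i\sigma}\le2n$, the fillers use at least
$$\sum_{i,\sigma}(8-\sigma a_{ri})(n-N_{i\sigma})-u_2\ \ge\ 16(m-1)n+\mathbf a_r\cdot\tilde w-u_2 \tag{1}$$
units of row resource $r$. Hence the number $X_g$ of sales of group product $g$ is at most $17n-\max_{r\in g}(\mathbf a_r\cdot\tilde w+\beta_r)+u_2$. The revenue is
$$16G(T-u_0)+8G(2n-u_1)+G(32mn-u_2)+\sum_gX_g\ \le\ Rn-\operatorname{cost}(\tilde w)-8G(2u_0+u_1).$$

Regard the first $n$ postings of coin menus in each class as flips, and make any missing flips at the end. This is a strategy for the game. Its tally $w$ satisfies $\|w-\tilde w\|_1\le 2u_0+u_1$, even if some sales are refused or lost. Indeed, at most $u_1$ flips are missing, and at most $u_0$ flips produce no sale. Each sale beyond the first $n$ postings in a class needs a clock unit left over from such a flip.

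The cost is $8G$-Lipschitz in $\ell_1$. The revenue is therefore at most $Rn-\operatorname{cost}(w)$.

**Lower bound on $V$.** Follow an optimal strategy for the game, and then sell fillers until the private resources run out. Equality holds in (1), so row resource $r$ has $17n-(\mathbf a_r\cdot w+\beta_r)\in[0,34n]$ units left. Next sell each group product until it is out of stock. All this takes at most $T$ periods. Sell blanks in the remaining periods. The revenue is exactly $Rn-\operatorname{cost}(w)$. ∎

### 3.2. Selecting a Cost Function

In our games the second class has one *selector* coin for each element $e$ of a finite set of *labels*. We denote its tally by $z_e$. Put
$$\chi(z,\ell)=\max\{|z|,\ 2|z|-\ell\},\qquad \gamma_n=\sqrt{2(n+1)/\pi}.$$
We will charge $\sum_e\chi(z_e,\ell_e)$. The next lemma says that this amounts to a fixed charge $2\gamma_n$, less a rebate $\ell_e$ for one label of the player's choice.

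**Lemma 1.**

*(i) If $e$ maximizes $|z_e|$, then $\sum_{e'}\chi(z_{e'},\ell_{e'})\ge 2\|z\|_2-\ell_e$ for all real $\ell_{e'}$.*

*(ii) Under every strategy, the final tally satisfies $2\,\mathbb E\|z\|_2\ge2\gamma_n-3$.*

*(iii) Let $Z_n$ be a sum of $n$ fair signs, and let $\ell\ge0$. Then $\chi(0,\ell)=0$ and*
$$\mathbb E\chi(Z_n,\ell)\le2\gamma_n+1-\ell+\ell(2\ell+1)/\sqrt n.$$

*Proof.* For (i), the sum is at least $2|z_e|+\sum_{e'\ne e}|z_{e'}|-\ell_e$. Moreover,
$$\Big(2|z_e|+\sum_{e'\ne e}|z_{e'}|\Big)^2\ge4z_e^2+4|z_e|\sum_{e'\ne e}|z_{e'}|\ge4\|z\|_2^2 .$$

For (ii), let $\psi_t(r)=\mathbb E|r+\sqrt t\,\zeta|$, where $\zeta$ is standard normal. Then $\psi_t''$ is twice the $N(0,t)$ density, so $|\psi_t''''|\le t^{-3/2}$. A fair sign and $\zeta$ have the same first three moments. Taylor's theorem gives
$$\big|\tfrac12\psi_t(r+1)+\tfrac12\psi_t(r-1)-\psi_{t+1}(r)\big|\le t^{-3/2}/6. \tag{2}$$
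These errors sum over $t\ge1$ to less than $1/2$.

The function $\psi_t'$ is concave on $[0,\infty)$ and vanishes at 0. Hence $\psi_t'(r)/r$ decreases, and $q\mapsto\psi_t(\sqrt q)$ is concave. A flip of selector $e$ moves $r^2=\|z\|_2^2$ to $r^2+1\pm2z_e$, where $|z_e|\le r$. By concavity, the conditional mean of $\psi_t(\|z\|_2)$ after the flip is at least $\frac12\psi_t(r+1)+\frac12\psi_t(r-1)$.

Applying (2) to the $n$ selector flips gives $\mathbb E\psi_1(\|z\|_2)\ge\psi_{n+1}(0)-\frac12=\gamma_n-\frac12$. Since $|r|\le\psi_1(r)\le|r|+1$, this proves (ii).

For (iii), iterating (2) in the other direction gives $\mathbb E|Z_n|\le\gamma_n+\frac12$. Now use $\chi(z,\ell)=2|z|-\ell+(\ell-|z|)^+$ and $\max_z\mathbb P[Z_n=z]\le1/\sqrt n$. ∎

## 4. Simulating Counter Machines

**Definition 2 (Machine).** A machine $M$ has $k$ integer counters, a finite set $Q$ of states that includes $\mathrm{start}\ne\mathrm{acc}$, and finitely many instructions of three kinds.

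- A *test* $u\to v$ is either unconditional, or is enabled when $c_j\le0$, or is enabled when $c_j\ge1$.
- An *update* $u\to v$ adds a vector $\delta=\pm\mathbf 1_j$ to the counters.
- A *split* $u\to\{v,v'\}$ moves to $v$ or to $v'$, each with probability $1/2$.

At each step a player chooses an enabled instruction that leaves the current state. Let $W(u,c)$ be the supremum, over strategies, of the probability of reaching $\mathrm{acc}$ from $(u,c)\in Q\times\mathbb Z^k$. The size $|M|$ is the total number of states, instructions and counters.

**Theorem 4 (Simulation).** *From a machine $M$ one can construct, in polynomial time, an instance $I_M$ with size and fares $O(|M|)$ and the following property. Given integers $S\ge1$ and $\rho\ge90$ and counters $c^0\in\{0,\dots,S\}^k$, all in binary, one can compute in polynomial time an input $(T,B)$ and a threshold $\bar v$ such that:*

1. *$\rho^2\le T=O(|M|S^{12}\rho^2)$.*
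2. *If some strategy reaches $\mathrm{acc}$ from $(\mathrm{start},c^0)$ within $S$ steps with probability at least $2/3$, then $V(T,B)\ge\bar v+\rho/10$.*
3. *If $W(\mathrm{start},c^0)\le1/3$, then $V(T,B)\le\bar v-\rho/10$.*

*All implicit constants are absolute.*

### 4.1. The Game Associated With a Machine

**Normal form.** Call two distinct states *adjacent* if they appear in a common instruction. We may assume the following.

- (N1) The states of an instruction are distinct, and two states share at most one instruction.
- (N2) Each state appears in at most one instruction that is an update or a split.
- (N3) Any three pairwise adjacent states are the states of a split.

To arrange this, move each instruction to fresh states. Connect each of these to the corresponding old state by a path of two unconditional tests through another fresh state. This multiplies $|M|$ and $S$ by constants.

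**Scales.** With $C_0$ the absolute integer constant of Proposition 2 below, set
$$K=400\,C_0S^2\rho,\qquad L=20SK,\qquad n=(10^4L^2/\rho)^2. \tag{3}$$

**Machine coins.** The coins of the first class move a point $x=(y,c)\in\mathbb Z^Q\times\mathbb Z^k$. The configuration $(u,\bar c)$ of the machine is represented by $(K\mathbf 1_u,K\bar c)$. The point starts at $x^0=(K\mathbf 1_{\mathrm{start}},Kc^0)$. Each coin has a step, which is added on heads and subtracted on tails.

- A test or update $u\to v$ has one coin, with step $(\mathbf 1_v-\mathbf 1_u,\delta)$. For a test, $\delta=0$.
- A split $u\to\{v,v'\}$ has two coins, with steps $(\mathbf 1_v+\mathbf 1_{v'}-2\cdot\mathbf 1_u,0)$ and $(\mathbf 1_v-\mathbf 1_{v'},0)$.
- One null coin has step zero.

Note that $\sum_ay_a=K$ at all times.

**Labels.** There is one label for each state and one for each instruction. Let $g_e(c)=c_j^+$ if $e$ tests $c_j\le0$, let $g_e(c)=(K-c_j)^+$ if $e$ tests $c_j\ge1$, and let $g_e=0$ otherwise. Define
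$$\lambda_e(x)=\begin{cases}y_u&\text{if $e$ is the state }u,\\ \min\{y_u,L\}-y_v-g_e(c)&\text{if $e$ is a test or update }u\to v,\\ \min\{y_u,L\}-2\max\{y_v,y_{v'}\}&\text{if $e$ is a split }u\to\{v,v'\}.\end{cases}$$
The *defect* of a label is $D_e(x)=\|y\|_1-\lambda_e(x)$. In the three cases it equals
$$\begin{aligned}
&\textstyle\sum_{a\ne u}|y_a|+2y_u^-,\\
&\textstyle\sum_{a\ne u,v}|y_a|+2y_u^-+(y_u-L)^++2y_v^++g_e(c),\\
&\textstyle\sum_{a\ne u,v,v'}|y_a|+2y_u^-+(y_u-L)^++2y_v^++2y_{v'}^++|y_v-y_{v'}|.
\end{aligned}\tag{4}$$
In particular, $D_e\ge0$.

**Cost.** The player pays
$$\|y\|_1+\sum_e\chi\big(z_e,\ell_e(x)\big),\qquad\text{where }\ \ell_e(x)=5L+\lambda_e(x)+\rho\,[e=\mathrm{acc}]. \tag{5}$$
Each $\lambda_e$ is a minimum of at most four affine functions. Hence each $|y_a|$ and each term $\chi$ is a maximum of at most ten affine functions of the tallies. Their coefficients are integers in $[-8,8]$ that depend only on $M$. The parameters $S,\rho,c^0$ enter only through the offsets, which are at most $8L\le n$ in absolute value.

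So (5) defines a coin game with $O(|M|)$ coins and rows. By Lemma 1, the player in effect picks a label $e$ and pays $D_e(x)-\rho[e=\mathrm{acc}]$, up to a constant.

### 4.2. Following the Machine

**Lemma 2.** *Suppose some strategy for $M$ accepts within $S$ steps with probability at least $2/3$. Then the player can flip machine coins until a stopping time of mean at most $2L^2$, and then name a label $e$ such that*
$$D_e(x)=0\qquad\text{and}\qquad\mathbb P[e=\mathrm{acc}]\ge37/60.$$
*Throughout, $\|y\|_1\le2L$ and $\|c\|_\infty\le2L$.*

*Proof.* Suppose $x=(K\mathbf 1_u,K\bar c)$ and the strategy for $M$ chooses instruction $e$. Flip the coin of $e$, or its first coin if $e$ is a split, until $y_u\in\{0,L\}$. There is no overshoot, because $K$ and $L$ are even.

With probability $K/L$ the walk ends at $y_u=L$. Then $D_e(x)=0$ by (4), and we stop and name $e$.

Otherwise $y_u=0$. For a test or update, the point is now $(K\mathbf 1_v,K(\bar c+\delta))$. For a split we have $y_v=y_{v'}=K/2$, and we flip the second coin until one of these coordinates vanishes. In either case we have executed $e$ with the correct distribution.

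If the machine accepts, gets stuck or completes $S$ steps, we stop and name its current state. This label also has zero defect. The probability of ever stopping at $y_u=L$ is at most $SK/L=1/20$, and $2/3-1/20=37/60$.

By construction, $\|y\|_1\le2L$ and $\|c\|_\infty\le2SK+L\le2L$. Each flip raises $\|y\|_2^2$ by at least 2 in conditional mean, and $\|y\|_2^2\le4L^2$. This bounds the expected number of flips. ∎

### 4.3. A Bellman Inequality Against Cheating

Every coin is available at every time. The player could mix instructions, run them backwards or ignore the tests. The next result bounds what all such deviations can gain.

**Proposition 2.** *There is an absolute constant $C_0$ such that the following holds for all integers $4\le K\le L$. Under every strategy, and for every random label $e$, the final point $x$ satisfies*
$$\mathbb P[e=\mathrm{acc}]\ \le\ W(\mathrm{start},c^0)+C_0\frac{L^2}{K^3}\,\mathbb E D_e(x).$$
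*The label may depend on the entire play.*

The proof extends the value $W$ of the machine to a relaxed value $\Psi$, defined at every point $x$.

**Smoothing the counters.** Round a real number $t$ up to $\lfloor t\rfloor+1$ with probability $3\{t\}^2-2\{t\}^3$, where $\{t\}$ is its fractional part, and down otherwise. For $\theta\in\mathbb R^k$, let $H_u(\theta)$ be the mean of $W(u,\cdot)$ when the coordinates of $\theta/K$ are rounded independently in this way.

The function $H_u$ takes values in $[0,1]$, is continuously differentiable, and is piecewise polynomial. Its first partial derivatives are at most $3/(2K)$ in absolute value, and its second partial derivatives are at most $6/K^2$. Hence
$$\big|\tfrac12H_u(\theta+\Delta)+\tfrac12H_u(\theta-\Delta)-H_u(\theta)\big|\le12/K^2\qquad\text{if }\|\Delta\|_1\le2. \tag{6}$$

Rounding commutes with integer shifts, and it preserves each of the conditions $t\le0$ and $t\ge1$. The Bellman inequalities for $W$ therefore give $H_{\mathrm{acc}}\equiv1$ and
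$$\begin{aligned}
H_u(\theta)&\ge H_v(\theta+K\delta)&&\text{for a test or update $e$ with }g_e(\theta)=0,\\
2H_u(\theta)&\ge H_v(\theta)+H_{v'}(\theta)&&\text{for a split.}
\end{aligned}\tag{7}$$

**Relaxed value.** For an update $u\to v$, put $\theta_u(x)=c-y_v\delta$ and $\theta_v(x)=c+y_u\delta$. For every other state, put $\theta_a(x)=c$. These are well defined by (N2). Set
$$h(x)=\sum_a\frac{y_a}{K}H_a(\theta_a(x)),\qquad \Phi(y)=\sum_{(a,b)}|y_a|\,y_b^2,\qquad \Psi=h-\frac{12}{K^3}\Phi .$$
The sum in $\Phi$ runs over ordered pairs of distinct nonadjacent states. At the initial point, $\Psi(x^0)=W(\mathrm{start},c^0)$.

**Lemma 3 (Monotonicity).** *Under every strategy, $\Psi(x)$ is a supermartingale.*

*Proof.* Selectors and the null coin do not move $x$. Fix any other coin. We make two observations.

First, if the coin changes $y_a$, then it leaves $\theta_a$ unchanged. For an update coin this follows from the definition of $\theta_a$. Any other coin leaves $c$ unchanged, and by (N1) it cannot change the coordinates of both states of an update.

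Second, if the coin changes $\theta_a$, then it changes $y_b$ for some $b\neq a$ that is not adjacent to $a$. To see this, take two states $b,b'$ whose coordinates it changes. Both differ from $a$, by the first observation. Suppose both were adjacent to $a$. Then $\{a,b,b'\}$ would be a split by (N3), and the coin would belong to that split by (N1). By (N2) we would have $\theta_a=c$, which this coin does not change. This is a contradiction.

Let $U$ be the set of states $a$ for which the coin changes $\theta_a$. The terms of $h$ with $a\notin U$ are affine along the step, so they have zero drift. For $a\in U$, the coordinate $y_a$ is fixed and $\theta_a$ moves by at most 2 in $\ell_1$. By (6), the drift of $h$ is at most $12K^{-3}\sum_{a\in U}|y_a|$.

In each term of $\Phi$, the coin changes at most one of the two coordinates. Every term is therefore convex along the step and has nonnegative drift. For each $a\in U$, the second observation gives a term $|y_a|y_b^2$ with drift at least $|y_a|$. So the drift of $\Phi$ is at least $\sum_{a\in U}|y_a|$, and that of $\Psi$ is at most zero. ∎

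**Lemma 4 (Terminal Condition).** *Let $\sum_ay_a=K$, and let $e$ be any label. Then $\|y\|_1\le2L+2D_e(x)$. If moreover $\|y\|_1\le4L$, then for an absolute constant $C_1$,*
$$\Psi(x)\ge[e=\mathrm{acc}]-C_1L^2K^{-3}D_e(x).$$

*Proof.* If $e$ is a state $u$, then $\|y\|_1\le K+2\sum_{a\ne u}|y_a|\le K+2D_e$. If $e$ is an instruction, then $\|y\|_1=2\sum_ay_a^+-K\le2L+2D_e$ by (4). This proves the first claim.

For the second claim we move $x$ to a nearby point $x'=(y',c')$, as follows.

- Set to zero all coordinates of $y$ outside the states of $e$.
- For a test or update, replace $y_v$ by $\min\{y_v,0\}$, and move $c$ by $g_e(c)$ so that $g_e(c')=0$.
- For a split, replace both $y_v$ and $y_{v'}$ by $\min\{y_v,y_{v'},0\}$.

By (4), these changes total at most $D_e(x)$. Finally, adjust $y_u$ to restore the sum $K$. Then $\|x-x'\|_1\le2D_e(x)$ and $\|y'\|_1\le17L$.

The states in the support of $y'$ are pairwise adjacent, so $\Phi(y')=0$. We evaluate $h(x')$ in each case.

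- If $e$ is a state $u$, then $h(x')=H_u(c')\ge[e=\mathrm{acc}]$.
- If $e$ is a test or update, then $y'=(K+t)\mathbf 1_u-t\mathbf 1_v$ with $t\ge0$. For an update, $\theta_v=\theta_u+K\delta$. For a test, $\theta_u=\theta_v=c'$ by (N1). So (7) gives
$$h(x')=H_u(\theta_u)+\tfrac tK\big(H_u(\theta_u)-H_v(\theta_v)\big)\ge0.$$
- If $e$ is a split, then $y'=(K+2t)\mathbf 1_u-t\mathbf 1_v-t\mathbf 1_{v'}$ with $t\ge0$. By (N2), all three arguments $\theta$ equal $c'$. So (7) gives $h(x')=H_u+\frac tK(2H_u-H_v-H_{v'})\ge0$.

Thus $\Psi(x')\ge[e=\mathrm{acc}]$.

The partial derivatives of $h$ are at most $1/K+3\|y\|_1/(2K^2)$ in absolute value. Those of $\Phi$, where they exist, are at most $3\|y\|_1^2$. So $\Psi$ is $O(L^2/K^3)$-Lipschitz in $\ell_1$ on the convex set $\{\|y\|_1\le17L\}$, with an absolute constant. The claim follows. ∎

*Proof of Proposition 2.* Let $\mathcal B$ be the event that $\|y\|_1\ge3L$ at some time. The process $y$ is a martingale, so $(\|y\|_1-2L)^+$ is a submartingale. Doob's inequality and Lemma 4 give
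$$\mathbb P[\mathcal B]\le2\,\mathbb ED_e(x)/L.$$

Let $\tilde x$ be the point at the first such time, or the final point if there is none. Its $y$-part has $\ell_1$-norm at most $3L+4\le4L$. On $\mathcal B$ we therefore have
$$\Psi(\tilde x)\ge-4L/K-12(4L/K)^3\ge1-C_2(L/K)^3$$
for an absolute constant $C_2$. Outside $\mathcal B$, we have $\tilde x=x$ and Lemma 4 applies. The game has bounded length, so Lemma 3 and optional stopping give
$$W(\mathrm{start},c^0)\ge\mathbb E\Psi(\tilde x)\ge\mathbb P[e=\mathrm{acc}]-(C_1+2C_2)L^2K^{-3}\,\mathbb ED_e(x).\qquad∎$$

### 4.4. Proof of Theorem 4

Let $I_M$ be the instance that Proposition 1 assigns to the game (5). It depends only on $M$. By (3), $n$ is an absolute constant times $S^{12}\rho^2$. This gives item 1.

**Rejecting case.** Suppose $W(\mathrm{start},c^0)\le1/3$. Fix any strategy, and let $e$ maximize $|z_e|$ at the end. By Lemma 1(i), the cost is at least
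$$2\|z\|_2-5L+D_e(x)-\rho[e=\mathrm{acc}].$$
By (3), $C_0L^2/K^3=1/\rho$. Lemma 1(ii) and Proposition 2 now give
$$\operatorname{Val}\ge2\gamma_n-5L-3-\rho/3. \tag{8}$$

**Accepting case.** Run the strategy of Lemma 2. If it has not stopped after $n$ flips, stop it and name the label $\mathrm{start}$. This has probability at most $2L^2/n$. Use the null coin to complete the first class. Then flip the selector of the named label $e$ a total of $n$ times.

The bounds on $y$ and $c$ in Lemma 2 give $-5L\le\lambda_{e'}\le2L$ for every label $e'$. Hence $0\le\ell_{e'}\le8L$ and $D_{e'}\le7L$. By Lemma 1(iii), the expected cost given $x$ and $e$ is at most
$$2\gamma_n+1-5L+D_e(x)-\rho[e=\mathrm{acc}]+136L^2/\sqrt n .$$
Stopping early adds at most $(7L+\rho)\cdot2L^2/n\le16L^2/\sqrt n$ to the mean. By (3), $152L^2/\sqrt n\le\rho/60$. Therefore
$$\operatorname{Val}\le2\gamma_n-5L+1-3\rho/5. \tag{9}$$

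Take $\bar v$ to be an integer within 1 of $Rn-2\gamma_n+5L+1+7\rho/15$. By Proposition 1, (8) and (9), the value $V(T,B)$ lies on the required side of $\bar v$. Its distance from $\bar v$ is at least $2\rho/15-3\ge\rho/10$. ∎

## 5. Lower Bounds for Benchmarks and Policies

### 5.1. From Verifiers to Instances

A *verifier* is a Turing machine with one binary tape. In some states a player chooses the next move, and in some states a fair coin chooses it. The input is initially on the tape, under a fixed block code.

The machine verifies a language in time $t(\nu)$ and space $\sigma(\nu)$ if three conditions hold on inputs of $\nu$ bits.

- It stays within $\sigma(\nu)$ cells.
- On members of the language, some strategy accepts within $t(\nu)$ steps with probability at least $2/3$.
- On nonmembers, every strategy accepts with probability at most $1/3$.

This is a public-coin interactive proof, with the player as the prover. We use two facts.

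- **(F1)** Every language in EXP has a verifier with polynomial space and time $2^{\nu^{O(1)}}$ (Fortnow and Lund 1993).
- **(F2)** Every language in deterministic linear space has a verifier with linear space and polynomial time. This follows from known techniques, and Appendix A gives a proof.

**Lemma 5.** *Fix a verifier. For every $k$ one can construct a machine $M_k$ of size $O(k)$ that simulates it, with the same strategies and acceptance probabilities. The initial counters, and the number of steps needed to simulate $t$ verifier steps, are at most $S=O(k\,t\,2^{\sigma/k})$.*

*Proof.* Let $N=2^{\lceil\sigma/k\rceil}$. The tape to the left of the head and the tape to its right are two binary numbers below $N^k$. Store each as $k$ digits in base $N$, with one counter per digit. One more counter holds $N$.

A verifier step doubles one number and adds a bit to it, and halves the other and reads the remainder. Do this digit by digit, keeping the carry in the finite control. On one digit we need doubling, halving, comparison with $N$, and addition or subtraction of $N$. Each takes $O(N)$ steps, $O(1)$ instructions and $O(1)$ scratch counters.

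These routines are deterministic. The verifier's coins become splits, and its choices become unconditional tests. ∎

Fix $\varepsilon\in(0,1/2]$ and an integer $\Gamma\ge1$. Apply Theorem 4 to $M=M_k$ with
$$\rho=(C\,\Gamma|M|S^6)^{\lceil1/(2\varepsilon)\rceil},$$
where $C$ is a large absolute integer. Item 1 gives $T^{1/2-\varepsilon}=O(|M|S^6\rho^{1-2\varepsilon})$. Hence
$$\Gamma T^{1/2-\varepsilon}\le\rho/20\qquad\text{and}\qquad T\le(2\Gamma|M|S)^{O(1/\varepsilon)}. \tag{10}$$

An estimate of $V(T,B)$ with error at most $\Gamma T^{1/2-\varepsilon}$ therefore decides the language.

A policy with that gap also decides it. Its expected revenue is at least $\bar v+\rho/20$ on members and at most $\bar v-\rho/10$ on nonmembers. The revenue of one run is $O(|M|T)$. By Chebyshev's inequality, comparing the average of $O(|M|^2T^2)$ simulated runs with $\bar v$ gives the right answer with probability at least $2/3$. We call this the *simulation test*.

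### 5.2. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take an EXP-complete language and its verifier from (F1), and let $I^\star=I_{M_1}$. For fixed $\varepsilon$ and $\Gamma$, both $S$ and $T$ have $\nu^{O(1)}$ bits. The reduction above then runs in polynomial time, which proves EXP-hardness. The last statement of (a) follows from P $\ne$ EXP.

For (b), suppose a light policy has gap $O(T^{1/2-\varepsilon})$. Its simulation test uses space $(\log T)^{O(1)}=\nu^{O(1)}$. Randomized polynomial space equals PSPACE, even without a time bound (Borodin, Cook and Pippenger 1983). Hence EXP $=$ PSPACE.

Conversely, dynamic programming computes an optimal menu from the current stock and time-to-go, in time exponential in their bit length. If EXP $=$ PSPACE, that menu can be computed in space $(\log T)^{O(1)}$. This gives a light policy with gap zero. ∎

*Proof of Theorem 2.* For (a), take the language in LS and its verifier from (F2), with space at most $A\nu$. The instance $I_{M_k}$ has size $O(k)$. Choose $k=\Theta(s)$ so that this size is at most $s$.

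Suppose a policy has gap at most $\Gamma T^{1/2-\varepsilon}$ and time $O(T^\kappa)$, where necessarily $\kappa\ge1$. For large $\nu$, Lemma 5 gives $2\Gamma|M_k|S\le2^{2A\nu/k}$. By (10), $T\le2^{C'\nu/(\varepsilon k)}$, where $C'$ depends only on the language.

The simulation test runs in time $O(T^{\kappa+3})\le O(T^{4\kappa})$. So LS forces $4\kappa C'/(\varepsilon k)>\eta$. This is $\kappa>c\varepsilon s$, for a constant $c>0$ that depends only on the language and on $\eta$.

For (b), satisfiability of a 3-CNF formula with $q$ clauses has a guess-and-check verifier with space $O(q\log q)$ and polynomial time. Take $k=\lceil\log^2q\rceil$. Then $S=2^{O(q/\log q)}$ and $|I_{M_k}|=(\log q)^{O(1)}$.

The factors $\exp(|I|^{O(1)})$ are then $2^{o(q)}$, and by (10) so is $T$. The simulation test would decide satisfiability in time $2^{o(q)}$. By the sparsification lemma (Impagliazzo, Paturi and Zane 2001), this contradicts the randomized Exponential Time Hypothesis. ∎

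**Remark 1 (Precomputed Policies).** In the proof of (a), the horizon depends on the encoded input only through its length $\nu$. Suppose we replace LS by the assumption that linear space requires circuits of size $2^{\eta\nu}$. The same proof then rules out randomized circuits of size $T^{c\varepsilon s}$ that implement the whole policy, with one circuit for each horizon. The lower bound thus also covers policies produced by unlimited offline training. ∎

## 6. A Policy With Matching Running Time

We now prove Theorem 3. In this section implicit constants may depend on the instance, except in exponents. Drawing a simulated customer choice counts as one operation.

### 6.1. Batched Benchmark and Online Policy

Let $m$ be the number of menus. Let $r_\alpha$ be the mean revenue of menu $\alpha$, and let $\mu$ be the matrix whose column $\mu_\alpha$ is its mean consumption. Put $\Lambda=\max_jf_j/\mu_{\min}$, where $\mu_{\min}$ is the smallest positive entry of $\mu$. (If $\mu=0$, the problem is trivial.) Set
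$$b=\lceil T^{1-2\varepsilon}\rceil,\qquad J=\lceil T/b\rceil,\qquad \omega=\lceil\sqrt b\rceil.$$
We will show that the gap is $O(\omega)=O(T^{1/2-\varepsilon})$.

**Batched problem.** A *batch* posts one menu $b$ times, ignoring stock. The state is $(\mathbf j,\xi)$. Here $j_\alpha$ counts the batches of menu $\alpha$, and $\xi$ is the total consumption minus $b\mu\mathbf j$. The controller plays batches adaptively, keeping $b\|\mathbf j\|_1\le T$. When it stops, it receives the value of the linear program
$$F(\mathbf j,\xi)=\max\Big\{r\cdot x-\Lambda\|(\mu x+\xi-B)^+\|_1\ :\ bj_\alpha\le x_\alpha\le b(j_\alpha+1)\ \ \forall\alpha,\ \ \textstyle\sum_\alpha x_\alpha\le T\Big\}.$$
Let $U$ be the optimal expected payoff.

**Rounding.** Let $X$ be the centered consumption of one batch. Obtain $\hat X$ by clipping each coordinate to $[-J\omega,J\omega]$ and rounding it to a multiple of $\omega/J$. The *rounded problem* uses the sum $\hat\xi$ of these vectors in place of $\xi$.

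**Algorithm 1 (Batched Policy).**

1. For each menu, estimate the law of $\hat X$ from $J^4(2J^2+1)^d$ simulated batches.
2. Solve the rounded problem under the estimated laws by backward induction.
3. Play the resulting batches. On stopping, compute a maximizer $x$ in $F(\mathbf j,\hat\xi)$. Post each menu $\alpha$ until it has been used $\lfloor x_\alpha\rfloor$ times in all, and then idle.
4. Whenever a requested menu is not in stock, post the empty menu instead. Simulate the customer's choice, and continue as if it were real.

### 6.2. Regret Analysis

**Lemma 6.** $V(T,B)\le U+O(\omega)$.

*Proof.* Give each menu a queue that initially holds $b$ simulated choices. Run the optimal online policy virtually, reading its customers from these queues. Whenever the number of choices read from a queue reaches a positive multiple of $b$, play a batch of that menu and append the outcomes to the queue.

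Suppose the virtual policy posts menu $\alpha$ a total of $N_\alpha$ times. Then $j_\alpha=\lfloor N_\alpha/b\rfloor$, so $x=N$ is feasible in $F$. Also $\mathbb E[r\cdot N]=V(T,B)$.

The virtual consumption is at most $B$. It differs from $\mu N+\xi$ only by the centered sums of the initial simulated choices and of the unread choices. Each queue has at most $b$ choices of each kind. Given the virtual run, the unread choices are independent draws from their original laws. Hence $\mathbb E\|(\mu N+\xi-B)^+\|_1\le2md\sqrt b$. ∎

*Proof of Theorem 3.* We bound the losses from rounding, estimation and stock-outs, and then the running time.

**Rounding.** Each coordinate of $X$ has variance at most $b$. So
$$\mathbb E|X_i-\hat X_i|\le\frac b{J\omega}+\frac\omega J\le\frac{2\omega}J.$$
There are at most $J$ batches, so $\mathbb E\|\xi-\hat\xi\|_1\le2d\omega$ under every strategy. For each $x$, the objective in $F$ is $\Lambda$-Lipschitz in $\xi$. Passing between the batched and rounded problems therefore changes the payoff of any strategy by $O(\omega)$.

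**Estimation.** The vector $\hat X$ takes at most $(2J^2+1)^d$ values. Each estimated law is therefore within $J^{-2}$ of the true law in expected total variation.

Under either set of laws, the optimal value function is $\Lambda$-Lipschitz in $\hat\xi$, by backward induction. It thus varies by at most $2\Lambda dJ\omega$ over the outcomes of one batch. Exchanging the laws in one step changes its mean by at most this amount times the total variation distance.

Summing over at most $J$ steps, the two optimal values differ by $O(\omega)$ in expectation. The same sum bounds the difference between the estimated and true payoffs of the computed strategy. That strategy therefore earns at least $U-O(\omega)$ in the batched problem.

**Stock-outs.** Let $Y$ be the total consumption requested in step 3, including the choices simulated in step 4. After the last batch, each menu is posted at most $b$ more times. Hence $\mathbb E\|Y-\mu x-\xi\|_1=O(\omega)$.

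A menu $\alpha$ is skipped only if some resource $i$ with $\mu_{i\alpha}>0$ is out of stock. At that time the requested consumption of $i$ has already reached $B_i$. Each skipped posting thus adds at least $\mu_{\min}$, in conditional mean, to $\|(Y-B)^+\|_1$. So the expected revenue lost to skipping is at most $\Lambda\,\mathbb E\|(Y-B)^+\|_1$.

Combining these bounds with Lemma 6, the policy earns at least
$$\mathbb E\big[r\cdot\lfloor x\rfloor-\Lambda\|(Y-B)^+\|_1\big]\ \ge\ U-O(\omega)\ \ge\ V(T,B)-O(\omega).$$

**Running time.** The rounded problem has at most $(J+1)^m(2J^3+1)^d$ states. Sampling, backward induction and execution together take time $T\,(2J)^{O(m+d)}(\log T)^{O(1)}$. Since $J\le2T^{2\varepsilon}$ and $m+d\le s$, this is $O(T^{1+C\varepsilon s})$. ∎

## 7. Concluding Remarks

When each action has a known consumption, finite allocation problems admit simple policies with constant regret. Our results show that one fair customer choice between two products is enough to end this generality. Under the stated assumptions, the exponent $1/2$ is the best that light policies can guarantee on all instances. Any fixed improvement on it brings back the curse of dimensionality.

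The hard instances are large and have exact ties among their fares. We make no claim that typical instances are hard. The results do imply that a constant-regret theorem for a tractable policy must use structure beyond finiteness, such as nondegeneracy or a special choice model. It remains open which such structures suffice, and how few resources are needed for hardness.

## Appendix A. A Linear-Space Verifier

We prove (F2). The proof combines the sum-check protocol (Lund et al. 1992) with low-degree extensions over a large alphabet, as in Fortnow and Lund (1993) and Goldwasser, Kalai and Rothblum (2015). Short inputs are handled by a table.

**Setup.** We may assume that the deterministic machine has one binary tape and a unique accepting configuration, which it never leaves. It decides within $2^D$ steps, where $D=O(\nu)$.

Let $q$ be a power of two in $[\sqrt\nu,2\sqrt\nu)$, and let $\Sigma=\{0,\dots,q-1\}$. A configuration consists of a state, a head position and a tape. Encode it as a word in $\Sigma^m$, where $m=O(\nu/\log\nu)$. Let $\mathrm{next}$ be the successor map, extended by the identity to words with an invalid state or head position.

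Fix a prime $p\in[\nu^4,2\nu^4]$. Let $P_i(x,y)$ be the polynomial over $\mathbb F_p$, of degree less than $q$ in each variable, that equals $[\mathrm{next}^{2^i}(x)=y]$ on $\Sigma^{2m}$. Then
$$P_{i+1}(x,y)=\sum_{z\in\Sigma^m}P_i(x,z)P_i(z,y),$$
because both sides have individual degrees below $q$ and agree on $\Sigma^{2m}$.

**Protocol.** The verifier holds a claimed value of $P_i$ at one point. Initially the claim is that $P_D$ equals 1 at the pair formed by the initial and accepting configurations. A claim about $P_{i+1}$ is reduced to a claim about $P_i$ in two stages.

1. Run sum-check on the displayed sum. In each of $m$ rounds, the player sends a univariate polynomial of degree below $2q$. The verifier checks its sum over $\Sigma$ against the current claim, and takes its value at a random field element as the next claim. At the end, the player gives values for the two factors, and the verifier checks their product. This leaves two claims about $P_i$.
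2. Merge the two claims one coordinate at a time. For each of the two points, the player sends the restriction of $P_i$ to the line through it in the current coordinate direction, as a polynomial of degree below $q$. The verifier checks both polynomials against the claims. It then gives that coordinate one common random value in both points, and updates both claims. After $2m$ rounds the points coincide, and the verifier checks that the two values agree.

A truthful player always passes. If some current claim is false and the checks pass, then some new claim is false, except with probability at most $2q/p$ per round. There are $3mD=O(\nu^2)$ rounds, so the total error is $o(1)$.

A point takes $O(m\log p)=O(\nu)$ bits, and a univariate polynomial takes $O(\sqrt\nu\log\nu)$ bits. Only a constant number of each are stored at any time.

**Final check.** The verifier evaluates $P_0$ itself. With $E_a$ the Lagrange basis polynomials on $\Sigma$,
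$$P_0(x,y)=\sum_{a\in\Sigma^m}\prod_{l=1}^mE_{a_l}(x_l)\,E_{\mathrm{next}(a)_l}(y_l).$$
Group the words $a$ by the $O(1)$ letters that hold the state, the head position and the scanned cell. There are polynomially many groups. Within a group, $\mathrm{next}$ changes only these letters, and it does so in a fixed way.

The sum over a group therefore factors over $l$. Each remaining coordinate contributes the factor $\sum_{a\in\Sigma}E_a(x_l)E_a(y_l)$. So $P_0(x,y)$ can be computed in polynomial time and linear space. ∎
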